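\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Maximum Hypergraph Lagrangians outside the Principal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl and F\"uredi conjectured that an initial segment of the colexicographic order has the largest Lagrangian among $r$-uniform hypergraphs with $m$ edges. For large $t$ this is known when $\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}$. For $r\ge4$ it is known to fail for some of the remaining values $\binom tr-\binom{t-2}{r-2}<m<\binom tr$. We determine the maximum hypergraph exactly for every $r\ge4$ and all but a proportion $o(1)$ of these remaining values. It is unique, and it is given by an explicit recursion with $r-3$ steps. As a consequence, the conjecture is true for a proportion $2^{3-r}+o(1)$ of the remaining values and false for the others.
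\end{abstract}

\section{Introduction}
Lagrangians are a basic tool for computing Tur\'an densities. The \emph{Lagrangian} of an $r$-uniform hypergraph ($r$-graph) $G$ is
$$\lambda(G)=\max\Big\{\sum_{e\in E(G)}\prod_{v\in e}x_v\colon x_v\ge0,\ \sum_vx_v=1\Big\}.$$
Motzkin and Straus \cite{MS} showed that for $r=2$ it is attained on a largest clique. Write $\lambda_r(m)$ for the largest Lagrangian of an $r$-graph with $m$ edges, and $C_{r,m}$ for the $r$-graph formed by the first $m$ sets in the colexicographic order.

\begin{conj}[Frankl and F\"uredi \cite{FF}]\label{conj}
For all $r\ge 3$ and $m\ge1$, $\lambda_r(m)=\lambda(C_{r,m})$.
\end{conj}

Following Lei and Lu \cite{LL}, we call the range $\binom{t-1}r\le m\le\binom tr-\binom{t-2}{r-2}$ the \emph{principal domain}. Talbot \cite{Ta} proved the conjecture on most of it for $r=3$. For $r\ge4$, Tyomkyn \cite{Ty} covered all but $O(t^{r-2})$ of its values, and Lei and Lu \cite{LL} all but $O(t^{r-7/3})$. Lu \cite{Lu} settled $m=\binom tr$ for every $t$. Gruslys, Letzter and Morrison \cite{GLM1,GLM2} then proved the conjecture on the whole principal domain for large $t$, and for $r=3$ and all large $m$.

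For large $t$, this leaves $r\ge4$ and
\begin{equation}\label{eq:range}
m=\binom tr-a,\qquad 0<a<\binom{t-2}{r-2}.
\end{equation}
Counterexamples in this range were found in \cite{GLM1}, through a connection with sums of squared degrees. The value of $\lambda_r(m)$ was determined in \cite{GLM1,GLM2} for $a\le2$ and for $r+2\le a\le t-r+1$, which is a vanishing part of \eqref{eq:range}. For larger $a$ there is the following structural result.

\begin{thm}[{\cite[Theorem 3.1]{GLM2}}]\label{glm}
Let $t$ be large and $t^{0.01}\binom{t-3}{r-3}\le a<\binom{t-2}{r-2}$. Every $r$-graph with $m=\binom tr-a$ edges and Lagrangian $\lambda_r(m)$ is isomorphic to a subgraph of $[t]^{(r)}$ whose non-edges all contain $\{t-1,t\}$.
\end{thm}

We ignore isolated vertices throughout. Put
$$k=r-2,\qquad n=t-2,\qquad N=\binom nk,\qquad\rho=\frac aN,\qquad\Lambda=\frac{2k\rho}{(1+\rho)^2}.$$
Colour a $k$-set $f\subseteq[n]$ \emph{present} or \emph{missing} according to whether $f\cup\{t-1,t\}$ is an edge. The problem is to choose the $a$ missing sets. For $0<p<1$ let
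$$\phi_j(p)=\begin{cases}2p-1+(1-p)^{2-1/j},&p\le\frac12,\\ p^{2-1/j},&p\ge\frac12,\end{cases}\qquad
\Phi_j(p)=\frac{j^2\phi_j(p)}{p^2}-\frac jp-(j-1)^2.$$

\paragraph{The construction.}
Let $F,P,V\subseteq[n]$ be disjoint. A \emph{cell} of \emph{width} $j$ is a family of $k$-sets of one of the forms
$$\{F\cup e\colon e\in V^{(j)}\}\ \ (\emph{simple}),\qquad\{F\cup\{u\}\cup e\colon u\in P,\ e\in V^{(j-1)}\}\ \ (\emph{mixed}).$$
Its \emph{classes} are $V$ in the first case, and $P$ and $V$ in the second. Each step starts with a cell $\Omega$ of width $\kappa+1\ge2$, all sets outside $\Omega$ being coloured. Thus we know how many members of $\Omega$ need each colour. The first cell is $[n]^{(k)}$.

\begin{enumerate}
\item Pick a colour $c$ as described below. Take a smallest set $P^*$, inside $V$ if $\Omega$ is simple and inside $P$ if it is mixed, that meets at least as many members of $\Omega$ as need colour $c$. Provisionally give these members colour $c$, and the other members the opposite colour. Let $b$ be the surplus of colour $c$, and put
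$$V^*=V\setminus P^*,\qquad D=\binom{|V^*|}{\kappa},\qquad p=\frac bD,\qquad\gamma=\frac{\kappa|P^*|}{|V^*|}.$$
If $\Omega$ is simple, $c$ is the colour needed less often. If $\Omega$ is mixed, $c$ is a colour giving $p<\gamma$ if there is one, and ``missing'' otherwise.
\item Let $\Omega^*=\{F\cup\{u\}\cup e\colon u\in P^*,\ e\in (V^*)^{(\kappa)}\}$. A \emph{row} consists of the $D$ members of $\Omega^*$ through one vertex of $P^*$. A \emph{column} consists of the $\gamma D$ members through one vertex of $V^*$. The next cell, whose colours are erased, is a column if all of the following hold, and a row otherwise:
\begin{itemize}
\item $p<\gamma$;
\item the colour picked at the latest simple cell (possibly $\Omega$) was ``present'';
\item either $\kappa=1$, or that simple cell was the first cell and $\Phi_\kappa(p)<\Lambda$.
\end{itemize}
\end{enumerate}

After $r-3$ steps the width is $1$, and all ways of finishing are isomorphic. Call the resulting $r$-graph $G_{r,m}$. We say that $m$ is \emph{$\varepsilon$-generic} if the following hold at every step:
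\begin{itemize}
\item the proportion of $\Omega$ that must be missing is at distance at least $\varepsilon$ from $0$, $\frac12$ and $1$;
\item $p$ is at distance at least $\varepsilon$ from $0$, $\gamma$ and $1$ (for both colours, if $\Omega$ is mixed);
\item $|\Phi_\kappa(p)-\Lambda|\ge\varepsilon$ if $\kappa\ge2$.
\end{itemize}
We only use the construction for such $m$. Our main result is that it is optimal.

\begin{thm}\label{main}
Let $r\ge4$, $\varepsilon>0$ and $t\ge t_0(r,\varepsilon)$. If $m$ in \eqref{eq:range} is $\varepsilon$-generic, then $\lambda_r(m)=\lambda(G_{r,m})$, and $G_{r,m}$ is the only maximum $r$-graph up to isomorphism. The proportion of $m$ in \eqref{eq:range} that are not $\varepsilon$-generic tends to $0$ as $t\to\infty$ and then $\varepsilon\to0$.
\end{thm}

The graph $G_{r,m}$ has at most $2r-3$ classes of interchangeable vertices. So for these $m$, $\lambda_r(m)$ is the maximum of one explicit polynomial in at most $2r-3$ variables. We also learn how often Conjecture \ref{conj} is correct.

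\begin{thm}\label{prop}
For every $r\ge4$, the proportion of $m$ in \eqref{eq:range} with $\lambda_r(m)=\lambda(C_{r,m})$ tends to $2^{3-r}$ as $t\to\infty$.
\end{thm}

We do not settle the exceptional values of $m$, which include those with $a=o(t^{r-2})$. Our proof gives no explicit $t_0$.

As \cite{GLM1} suggests, one ingredient is an asymptotic bound on the sum of squared degrees (Lemma \ref{key}). For graphs this bound is due to Ahlswede and Katona \cite{AK}, and Zeng \cite{Ze} recently proved its analogue for codegrees. We know of no published proof for vertex degrees in hypergraphs, so we include one. Squared degrees alone do not decide the problem, however. For $\kappa\ge2$ they always favour rows, and columns win only because of a correction of relative order $1/t$, which is measured by $\Lambda$.

Section 2 contains the notation, two estimates for Lagrangians and the statement of Lemma \ref{key}. That lemma is proved in Section 3, and Theorems \ref{main} and \ref{prop} are proved in Section 4.

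\section{Notation and Preliminaries}
Implicit constants depend on $r$ and $\varepsilon$, and $\varepsilon\le\rho\le1-\varepsilon$. We write $x_f=\prod_{v\in f}x_v$, $e_i$ for the $i$th elementary symmetric polynomial, and $|\cdot|$ for the Euclidean norm. Put $\omega=(1+\rho)^{-2}$. For $h\colon[n]^{(k)}\to[0,1]$ with mean $\rho$, let
$$w_h(x)=e_r(x_1,\dots,x_t)-x_{t-1}x_t\sum_fh(f)x_f,\qquad d_h(v)=\sum_{f\ni v}h(f).$$
Let $L(h)$ be the maximum of $w_h$ over $x\ge0$ with $\sum x_v=t$. If $h$ is the indicator of the missing sets of $G$, then $L(h)=t^r\lambda(G)$. Call $x$ \emph{balanced} if $x_v=1+O(1/t)$ for $v\le n$, and $x_{t-1},x_t=(1+\rho)^{-1}+O(1/t)$. The first lemma rests on the usual optimality conditions \cite{FR}; compare \cite{Ty,GLM2}.

\begin{lem}\label{weights}
\begin{description}
\item[(i)] Every optimal weighting for $h$ is balanced.
\item[(ii)] At a balanced $x$, the second derivative of $w_h$ in a direction $\delta$ with $\sum\delta_v=0$ is $-N\big(|\delta|^2+2\rho\delta_{t-1}\delta_t+o(|\delta|^2)\big)$.
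\item[(iii)] Let $x$ be optimal and $u,v\le n$. If $h(e\cup\{u\})\ne h(e\cup\{v\})$ for at most $B$ sets $e$, then
$x_v-x_u=\frac\omega N\big(d_h(u)-d_h(v)+O(B/t)\big)$.
\end{description}
\end{lem}
\begin{proof}
At an optimum $\partial_vw_h\le rL(h)/t$, with equality if $x_v>0$. We have $L(h)\ge t^r\lambda([t-1]^{(r)})$ and $\partial_vw_h\le(t-x_v)^{r-1}/(r-1)!$, so all $x_v$ are $O(1)$. Hence
$$\partial_uw_h-\partial_vw_h=N(x_v-x_u+O(1/t))\qquad(u,v\le n),$$
which gives $x_v=1+O(1/t)$. Next, $\partial_tw_h-\partial_1w_h=N(1-x_t-\rho x_{t-1}+O(1/t))$, so $x_t=\max\{1-\rho x_{t-1},0\}+O(1/t)$. The same holds with $t-1$ and $t$ exchanged. Since $\rho\le1-\varepsilon$, (i) follows.

For $u\ne v$ we have $\partial_u\partial_ve_r=e_k-(x_u+x_v)e_{k-1}+O(t^{k-2})$. If the diagonal is included, the first two terms give a form that vanishes when $\sum\delta_v=0$. So $e_r$ contributes $-(1+o(1))N|\delta|^2$. A mixed derivative of the other term of $w_h$ is $O(t^{k-2})$, $O(t^{k-1})$ or $-(\rho+o(1))N$, when it involves none, one or both of $t-1,t$. This gives (ii). Finally, (iii) follows from (i) and
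$$(x_v-x_u)\partial_u\partial_vw_h=x_{t-1}x_t\sum_{e\not\ni u,v}\big(h(e\cup\{u\})-h(e\cup\{v\})\big)x_e.\qedhere$$
\end{proof}

The vertices in the classes of a cell are called \emph{free}.

\begin{lem}\label{expand}
Let $\Omega$ be a cell whose classes have size $\Theta(t)$. Let $\bar h$ be invariant under permutations of each class, with optimal weighting $\bar x$. Let $h=\bar h+g$, where $g$ is supported on $\Omega$, $\sum g=0$ and $\sum|g|=O(B)$. Suppose that $d_{|g|}(v)=O(\Delta)$ for all free $v$, and $d_{|g|}(v)=O(B/t)$ for all but at most one of them, where $\Delta\le B\le N$ and $\Delta=O(N/t)$. Then
$$L(h)=L(\bar h)+\sum_{v\ \mathrm{free}}c_v\,d_g(v)^2+O\Big(\frac{B^2\Delta}{tN^2}\Big),\qquad c_v=\frac{\bar\omega^2}{2\bar x_v^2H_v}=(1+o(1))\frac{\omega^2}{2N}.$$
Here $\bar\omega=\bar x_{t-1}\bar x_t\bar x_f$ for $f\in\Omega$, and $H_v=\partial_v\partial_{v'}w_{\bar h}(\bar x)$ for another vertex $v'$ in the class of $v$.
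\end{lem}
\begin{proof}
By Lemma \ref{weights}(iii), $\bar x$ is constant on each class. Put $\delta_v=-\bar\omega d_g(v)/(\bar x_vH_v)$ for free $v$, and $\delta_v=0$ otherwise. Then $\delta$ sums to zero on each class, $\|\delta\|_\infty=O(\Delta/N)$ and $|\delta|^2=O(B\Delta/N^2)$. In particular $\bar x+\delta$ is balanced.

By symmetry, $w_{\bar h}(\bar x+\delta)$ is a combination of products of the $e_i$ of $\delta$ on the classes. The coefficients in degree $i$ are $O(t^{r-i})$. As $e_1$ vanishes, Newton's identities give
$$w_{\bar h}(\bar x+\delta)=L(\bar h)-\tfrac12\sum H_v\delta_v^2+O\big(t^{k-1}\|\delta\|_\infty|\delta|^2+t^{k-2}|\delta|^4\big).$$
Every product $\delta_u\delta_v$ with $u\ne v$ is $O(B\Delta/(tN^2))$, so
$$(w_h-w_{\bar h})(\bar x+\delta)=-\bar\omega\sum d_g(v)\delta_v/\bar x_v+O\big(B^2\Delta/(tN^2)\big).$$
Thus $w_h(\bar x+\delta)$ has the claimed value.

In $\nabla w_h(\bar x+\delta)-\nabla w_{\bar h}(\bar x)$, the leading terms $-H_v\delta_v$ and $-\bar\omega d_g(v)/\bar x_v$ cancel. The other terms from $w_{\bar h}$ are $O(t^{k-1}|\delta|^2)$ in each coordinate, and those from $g$ have $\ell_1$-norm $O(B\|\delta\|_\infty)$. So the gradient is within $O(B\Delta/N)$ of a constant vector. By Lemma \ref{weights}(i) and (ii), $L(h)$ exceeds $w_h(\bar x+\delta)$ by $O(B^2\Delta^2/N^3)$, which is within the error term.
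\end{proof}

The last tool concerns squared degrees.

\begin{lem}\label{key}
Fix $j\ge2$ and $0<p<1$. If $H$ is a $j$-graph with $\nu\to\infty$ vertices and $(p+o(1))\binom\nu j$ edges, then
$$\sum_vd_H(v)^2\le(\phi_j(p)+o(1))\,\nu\binom{\nu-1}{j-1}^2.$$
The bound is attained by a clique if $p\ge\frac12$, and by the complement of a clique if $p\le\frac12$. If $p\ne\frac12$, every $H$ attaining it asymptotically differs from such a graph in $o(\nu^j)$ edges.
\end{lem}

\section{Proof of Lemma \ref{key}}
The notation of this section is local to it, and $k\ge2$ denotes the uniformity. Let $U_1,\dots,U_k$ be independent and uniform on $[0,1]$. For a symmetric measurable $f\colon[0,1]^k\to[-1,1]$, put $X_i=\E[f\mid U_i]$, $X=X_1$ and $v=\E X^2$. We shall prove:
\begin{equation}\label{eq:goal}
\text{if }\E f=0,\text{ then }v\le v_0:=2^{1/k}-1,
\end{equation}
with equality only if $f$ or $-f$ is $2\cdot\mathbf 1_{B^k}-1$ for some set $B$.

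We use the following compactness observation. Given a sequence of step functions, reorder the steps to make $X$ monotone. By Helly's theorem, along a subsequence $f$ converges weakly and $X$ converges in $L^2$. In particular, some $f$ maximizes $v$ subject to $\E f=0$. Fix any such $f$. The example above shows $v\ge v_0$. Let $K$ be the support of $X$, let $X'$ be an independent copy of $X$, and put
$$S=\sum_iX_i,\qquad S'=S-X_1,\qquad W=kv,\qquad\mu=\frac{\E X^3}v,\qquad\tau=\mu+1-v.$$
Here $W=\E Sf=\E S^2\le1$ and $v\tau=\E(1+X)(X-v)^2\ge0$.

It is enough to show that $\tau=0$ for $f$ or for $-f$. Indeed, if $\tau=0$, then $X=v$ on a set $B$ of measure $1/(1+v)$, and $X=-1$ elsewhere. Hence $(1+f)/2\le\mathbf 1_{B^k}$, and $\frac12\le(1+v)^{-k}\le\frac12$ forces equality.

We begin with a Lagrange multiplier argument; see \cite{Me} for an earlier use of this method for sums of independent copies.

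\begin{lem}\label{stat}
There is a $\theta$ such that $f=\sgn(S-\theta)$ almost everywhere on $\{S\ne\theta\}$. Moreover, for each $x\in K$, the convex function $A(x)=\E|x+S'-\theta|$ has value $W-v/2+x^2/2$ and has $x$ as a subgradient.
\end{lem}
\begin{proof}
Move $f$ towards another admissible $f'$, and change the density on $[0,1]$ from $1$ in a bounded direction $\varphi$ with mean zero. The new measure is isomorphic to Lebesgue measure. The derivatives of $\E f$ and $v$ are
$$\E(f'-f)+k\E\varphi(U_1)X\qquad\text{and}\qquad\tfrac2k\E(f'-f)S+\E\varphi(U_1)(X^2+2S'f).$$
The first takes both signs. So for some $\theta$, the second is always at most $2\theta/k$ times the first. Varying $f'$ gives the sign rule. Varying $\varphi$ shows that $\E[S'f\mid U_1]+X^2/2-\theta X$ is constant, and its mean is $W-v/2$. Thus
\begin{equation}\label{eq:stat}
\E[S'f\mid U_1]=W-v/2+\theta X-X^2/2.
\end{equation}
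Finally $A(y)\ge\E[(y+S'-\theta)f\mid U_1]$ for all $y$, with equality at $y=X$. This proves the assertion for almost every value of $X$, and on all of $K$ by continuity.
\end{proof}

\begin{lem}\label{bessel}
For $0\le c\le1$,
$$1-W\ge(1-c)(\mu^2/4-\theta^2)+\theta\mu+2\theta^2+(c-c^2/2)(W-v).$$
\end{lem}
\begin{proof}
Put $Y=S-\theta$, $g=Sf$, $q=\E X^4/v$ and $z=(q-v)/4-\theta^2$. By Cauchy--Schwarz, $z\ge\mu^2/4-\theta^2$. By \eqref{eq:stat}, $\E[g\mid U_1]=W-v/2+\theta X+X^2/2$, which has variance $v(z+\theta\mu+2\theta^2)$.

The function $G(x)=\E[Y|Y|\mid X=x]$ has derivative $2A(x)$. Between two points $x<y$ of $K$, $A$ lies above its tangents at $x$ and $y$. So $\int_x^yA$ is at least the integral of the parabola in Lemma \ref{stat}, minus $(y-x)^3/24$. Therefore
\begin{align*}
\E XY|Y|&=\tfrac12\E(X-X')(G(X)-G(X'))\\
&\ge(2W-v)v+\tfrac13vq-\tfrac1{24}\E(X-X')^4=v(2W-5v/4+q/4).
\end{align*}
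As $Sg=Y|Y|+2\theta|Y|+\theta^2f$, we get $\E XS'g=\E XSg-\E X^2g\ge v(W-v-z)$. For $Q=\sum_{i<j}X_iX_j$ this says $\E gQ\ge W(W-v-z)/2$, while $\E Q^2=W(W-v)/2$. Since $Q$ is orthogonal to all functions of one variable, Bessel's inequality gives
$$W\ge\E g^2\ge W^2+W(z+\theta\mu+2\theta^2)+2c\,\E gQ-c^2\E Q^2.$$
Divide by $W$.
\end{proof}

This settles $k=2$. Let $x_-=\min K$ and $x_+=\max K$. If $-1<x_-$ and $x_+<1$, the subgradient condition forces $\theta=x_-+x_+$. Then $A(x_+)-A(x_-)$ equals both $-\theta$ and $\theta(x_+-x_-)/2$. So $\theta=0$, and $c=1$ gives $v\le2/5<v_0$, a contradiction. Replacing $f$ by $-f$ if necessary, we thus have $x_-=-1$. Then $A(-1)=1+\theta$, so $\theta=(3v-1)/2$. Take $c=2v$ in Lemma \ref{bessel}. For $\mu\ge v-1$ the right side has derivative at least $3v-1-v^2>0$ in $\mu$. At $\mu=v-1$ the inequality reads $(1+v)^2\le2$. Hence $\tau=0$.

From now on $k\ge3$. We have $(3k-1)v_0>2.0793$. This is a direct check for $k=3$. For $k\ge4$, three terms of the series for $v_0$ give $(3k-1)v_0>3\ln2$. Lemma \ref{bessel} with $c=1$ now yields
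\begin{equation}\label{eq:skew}
2.0793<3W-v\le2+\mu^2/4.
\end{equation}
So $|\mu|>9/16$, and we may assume that $\mu<0$. Using also $\mu^2\le(1-v)^2\le1-v$, we obtain
\begin{equation}\label{eq:num}
\tau<\tfrac7{16}-v,\qquad W\le\tfrac34+\tfrac v4,\qquad v\le\tfrac3{11}.
\end{equation}
Suppose for a contradiction that $\tau>0$.

\begin{lem}\label{light}
Put $a=W-\theta-(1+v)/2$. Then $a\le\tau/6$ and $X\le1-v$.
\end{lem}
\begin{proof}
Let $h=-\min K$ and $u=1-h$. From $\E(X+h)(1-X)\ge0$ and $\E(X+h)(X-v/h)^2\ge0$ we get $h\ge v$ and $\tau\ge u(1+v/h)$. We claim that
\begin{equation}\label{eq:cs}
\big(h\tau\beta+u(h-\beta v)\big)^2\le4uh\tau\varrho(W-\varrho v)\qquad\text{if }0<\beta\le\frac{2a}\tau,\quad\varrho=\frac{1-\beta}2.
\end{equation}
We use the probability measure with density $1+f$, marked by a subscript $+$. By \eqref{eq:stat},
$$\Var_+X=v\tau,\qquad\Cov_+(S,X)=v(\tau/2-a),\qquad\Var_+S=W(\tau/2-a).$$
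In particular $2a/\tau\le1$. The left side of \eqref{eq:cs} increases with $\beta$ and the right side decreases, so we may take $\beta=2a/\tau$. Then $\Var_+(S-\varrho X)=\tau\varrho(W-\varrho v)$.

Since $-h$ is a subgradient of $A$ at $-h$, there is a function $\psi(S')\in[-1,1]$ with mean $-h$ that equals $\sgn(S'-h-\theta)$ whenever $S'\ne h+\theta$. We have $\psi\le\tilde f:=\E[f\mid X,S']$. On $\{X>-h\}$ this follows from the sign rule, and on $\{X=-h\}$ the two functions are equal. Thus $J=(1+\psi)/(1+\tilde f)$ lies in $[0,1]$, with $0/0=0$. Direct computation gives
$$\E_+J=u,\qquad\Cov_+(J,X)=-uv,\qquad\E_+JS=\E\psi S'=W-v/2-\theta h-h^2/2.$$
Hence $\Var_+J\le uh$ and $2\Cov_+(J,S-\varrho X)=h\tau\beta+u(h-\beta v)$. Now \eqref{eq:cs} is the Cauchy--Schwarz inequality. It implies $u>0$ and, by the AM--GM inequality,
\begin{equation}\label{eq:h}
\beta(h-\beta v)\le\varrho(W-\varrho v).
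\end{equation}

Suppose that $a>\tau/6$, and take $\beta=\varrho=1/3$. Then \eqref{eq:h} gives $h\le W$, so $u\ge(1-v)/4$. Thus $\zeta=\tau/u$ lies in $[1,7/4]$. As $W-v/3\le3/4$, \eqref{eq:cs} gives $(h(\zeta+3)-v)^2\le9h\zeta$. Therefore
$$9\zeta\ge(\zeta+3)^2\Big(h-\frac{2v}{\zeta+3}\Big)>(\zeta+3)^2\Big(1-\frac7{16\zeta}\Big),$$
where we used $h=1-\tau/\zeta$, \eqref{eq:num} and $\zeta\le3$. This says $(\zeta-1)(16\zeta^2-39\zeta+63)<0$, which is false. So $a\le\tau/6$.

The proof of \eqref{eq:h} did not use the sign of $\mu$, so it applies to $-f$. The parameters of $-f$ are $\tau'=2(1-v)-\tau$ and $a'=2W-1-v-a$. By \eqref{eq:skew}, $32W-10v>22$. Together with $a\le\tau/6$, this gives $2a'/\tau'\ge3/8$. With $\beta=3/8$, \eqref{eq:h} and \eqref{eq:num} give $\max K\le\frac56W+\frac{11}{96}v\le1-v$.
\end{proof}

We need two elementary inequalities. For $s>0$, let $e[z_0,\dots,z_i]$ denote a divided difference of $z\mapsto e^{sz}$. By the Hermite--Genocchi formula, it is $s^i/i!$ times the mean of $e^{sz}$ over a uniformly random convex combination $z$ of the nodes. Put $\delta_\xi=e[0,1,1,\xi]/e[0,1]$. This is positive, increasing and convex in $\xi$, and $\delta_0=s\coth(s/2)-2$.

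\begin{lem}\label{elem}
Let $\xi$ be a random variable in $[0,2]$, and let $\delta(s)=\E\delta_\xi$. Then
\begin{description}
\item[(i)] $y:=\dfrac{\delta}{e^s-1}+\dfrac{\delta_0(2-\E\xi)}4\ge\dfrac s6-\dfrac\delta{12}$;
\item[(ii)] $(s-\delta)(s/6+\delta')\le3\delta$ whenever $\delta<s$.
\end{description}
\end{lem}
\begin{proof}
Let $z=s/2$ and $\ell=\delta_0/s=\coth z-1/z$. The function $\ell/z=\sum_{i\ge1}2/(z^2+\pi^2i^2)$ decreases, and $d\ell/dz=1-\ell^2-2\ell/z$. Hence
\begin{equation}\label{eq:ell}
1-\ell^2\le6\ell/s,\qquad\delta_0'\le2\ell.
\end{equation}

(i) By linearity we may take $\xi$ constant. We must show that the convex function
$$\chi(\xi)=\frac{e^s+11}{12(e^s-1)}\,\delta_\xi+\frac{\delta_0(2-\xi)}4-\frac s6$$
is nonnegative on $[0,2]$. Using the tangents at $0$ and $1$, it suffices to check $\chi(0)$, $\chi(0)+\chi'(0)$ and $\chi(1)+\chi'(1)$. First, $\chi(0)\ge z(\ell^2+\ell/z-1/3)\ge0$ by \eqref{eq:ell}. Second,
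$$12(e^s-1)^2(\chi(0)+\chi'(0))=(3s-11)e^{2s}+(\tfrac12s^2+29s-38)e^s+\tfrac{11}2s^2+28s+49.$$
The coefficient of $s^i/i!$ on the right vanishes for $i\le3$. For $i\ge4$ it is $2^{i-1}(3i-22)+\binom i2+29i-38$. This equals $4,5,23,122$ for $i=4,5,6,7$, and it is clearly positive afterwards. Third, $e[0,1,1,1]+e[0,1,1,1,1]=s^3e^s/6$, so $\chi(1)+\chi'(1)\ge0$ is equivalent to $s^2(e^s+11)\ge24(\cosh s-1)$. This follows by comparing power series and using $s^3+s^5/6\ge s^4/2$.

(ii) We have $\delta_\xi-\delta_0=\xi\,e[0,0,1,1,\xi]/e[0,1]$. The numerator has logarithmic derivative at most $4/s+2$ in $s$, and the denominator at least $1/s+1/2$. So $\delta'\le2\ell+(3/s+3/2)(\delta-\delta_0)$. Put $\varrho=\delta/s\in[\ell,1)$. By \eqref{eq:ell},
$$\frac s6+\delta'\le3\varrho+\frac{\ell^3+9\ell(\varrho-\ell)}{1-\ell^2}\le3\varrho+\frac{3\varrho^2(1+\varrho)}{1-\varrho^2}=\frac{3\varrho}{1-\varrho}.\qedhere$$
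\end{proof}

The contradiction comes from exponential tilting. Put
$$M(s)=\E e^{sX},\quad T(s)=\tfrac12\E(X-X')^2e^{s(X+X')/2},\quad I(X,\theta)=k\int_0^\infty\frac{e^{s\theta}T(s)}{M(s)^{k+1}}\,ds.$$

\begin{lem}\label{upper}
$I(X,\theta)\le1$.
\end{lem}
\begin{proof}
The function $F(s)=\E[fe^{sS}]/M(s)^k$ has $F(0)=0$ and $F\le1$. Let $\psi=\E[fe^{sS'}\mid U_1]$, and let $(X',\psi')$ be an independent copy of $(X,\psi)$. Then
$$F'(s)=\frac k{2M(s)^{k+1}}\,\E(X-X')e^{s(X+X')}(\psi-\psi').$$
Consider two values of $U_1$ at which $X$ equals $x>x'$. By the sign rule, the difference of the two corresponding sections of $f$ is a nonnegative density of total mass $x-x'$. By \eqref{eq:stat}, the average of $S'$ under it is $\theta-(x+x')/2$. Jensen's inequality gives $\psi-\psi'\ge(x-x')e^{s\theta-s(x+x')/2}$. So $F'$ is at least the integrand of $I$, including the factor $k$.
\end{proof}

\begin{lem}\label{lower}
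$I(X,\theta)>1$.
\end{lem}
\begin{proof}
We use only that $\E X=0$ and
\begin{equation}\label{eq:hyp}
-1\le X\le1-v,\qquad0<\tau<\tfrac7{16}-v,\qquad\theta\ge(k-\tfrac13)v-\tfrac23-\tfrac\mu6.
\end{equation}
The last condition is $a\le\tau/6$. Multiply $X$ and $\theta$ by $c=\sqrt{v_0/v}\le1$. This multiplies $I$ by $c$. It also preserves \eqref{eq:hyp}, because $cv\ge v_0$, because $c^2\mu^2\ge4((3k-1)v_0-2)$ by \eqref{eq:skew}, and because $\tau=0$ requires an atom at $-1$. So we may assume that $v=v_0$. Put
$$b=1+v,\qquad q=v/b,\qquad w=q(1-q),\qquad\eta=\tau/b,\qquad\alpha=1-(k+1)q=(1-kv)/b.$$
The bound $v\le\ln2/(k-\frac12\ln2)$ gives $(6k+1)v\le5$ and $(k-\frac5{12})v\le\ln2<\frac{67}{96}$. Hence
\begin{equation}\label{eq:alpha}
\alpha\ge\tfrac16,\qquad\alpha\ge\tfrac1{12}+\tfrac\eta2.
\end{equation}

From now on $M$ and $T$ refer to $Z=X/b$, which has variance $w$. Then
\begin{equation}\label{eq:I}
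I(X,\theta)\ge kb\int_0^\infty e^{(kq-1/2-\eta/6)s}\,T(s)M(s)^{-k-1}\,ds.
\end{equation}
We compare $Z$ with the variable of mean zero taking the values $q-1$ and $q$. For that variable,
$$M_0(s)=e^{qs}(1-q+qe^{-s}),\qquad M_0'(s)=we^{(q-1)s}e[0,1],\qquad T_0(s)=we^{(q-1/2)s}.$$
The variable $d=Z+1-q$ lies in $[0,2-3q]$, and $\E d(d-1)=0$ and $\E d(d-1)^2=w\eta$. Let $\xi$ have density $d(d-1)^2/(w\eta)$ with respect to the law of $d$, and let $\delta,y$ be as in Lemma \ref{elem}. Interpolation at the nodes $0,1,1$ gives
\begin{equation}\label{eq:M}
M=M_0+\eta\delta M_0',\qquad\text{and so}\qquad\frac{M'}{M_0'}=1+\eta\delta'+\eta\delta\Big(q+\frac1{e^s-1}\Big).
\end{equation}

Next we bound $T$. Let $Q(u)=\sqrt u/(2\sinh(s\sqrt u/2))$. Then
$$T=\tfrac12\E(Z-Z')(e^{sZ}-e^{sZ'})\,Q\big((Z-Z')^2\big).$$
By the product formula for $\sinh$, $Q$ is log-convex. So $Q(u)\ge Q(1)(1+\delta_0(1-u)/4)$. Since $Q(1)M_0'=T_0$, we get $T/T_0\ge(M'+\delta_0\Gamma/4)/M_0'$, where
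$$\Gamma=\E(Z-Z^3-3wZ+\E Z^3)e^{sZ}=w\eta M+\E\,d(d-1)(2-3q-d)e^{sZ}.$$
Using $M\ge M_0$ and $\E d(d-1)=0$, we find
\begin{align*}
\frac{e^{(1-q)s}\Gamma}{w\eta}&\ge\E\big(1+(1-q)e[0,1]+(1-3q)e[1,\xi]-e^{s\xi}\big)\\
&=\E\big((2-4q-\xi)e[0,1]+\xi(2-3q-\xi)e[0,1,\xi]\big)\ge(2-4q-\E\xi)\,e[0,1].
\end{align*}
With \eqref{eq:M} and $\delta\ge\delta_0$, this gives $T/T_0\ge1+\eta(\delta'+y)$.

Put $P=s/6-\alpha\delta$. We claim that
\begin{equation}\label{eq:point}
e^{-\eta P}\,T/T_0\ge1+\eta\delta'.
\end{equation}
This is clear if $1+\eta\delta'\le0$, and also if $P\le0$, since $y\ge0$. Otherwise $0<P\le(s-\delta)/6$ by \eqref{eq:alpha}. Let $y_1=s/6-\delta/12>0$. By Lemma \ref{elem}(ii) and \eqref{eq:alpha},
$$\eta P(y_1+\delta')\le\eta\delta/2\le(\alpha-\tfrac1{12})\delta=y_1-P.$$
This says $(1-\eta P)(1+\eta(\delta'+y_1))\ge1+\eta\delta'$. As $y\ge y_1$, \eqref{eq:point} follows.

Finally put $\sigma=s+\eta\delta(s)$. By \eqref{eq:M} and strict convexity, $M(s)<M_0(\sigma)$. By \eqref{eq:point}, $e^{(kq-1/2-\eta/6)s}T\ge we^{-\alpha\sigma}\sigma'$. So \eqref{eq:I} gives
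$$I(X,\theta)>\int_0^\infty\frac{kqe^{-\sigma}\,d\sigma}{(1-q+qe^{-\sigma})^{k+1}}=b^k-1=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Lemmas \ref{upper} and \ref{lower} contradict each other. So $\tau=0$, which proves \eqref{eq:goal} and its equality case.

By taking complements we may assume that $p\ge\frac12$. Pass to a weak limit $g\colon[0,1]^k\to[0,1]$ of the hypergraphs, such that the degree functions converge in $L^2$ to $d=\E[g\mid U_1]$. Rescale $g$ to the cube $[0,(2p)^{-1/k}]^k$ and extend it by zero. If $\tilde g$ is the result, then $f=2\tilde g-1$ has mean zero, and $1+v=2^{1/k}p^{1/k-2}\E d^2$. Hence $\E d^2\le p^{2-1/k}$, which is the value for a clique.

Suppose that equality holds and $p>\frac12$. Then $X=-1$ with positive probability, which excludes $-f=2\cdot\mathbf 1_{B^k}-1$. So $g$ is the indicator of a clique. Weak convergence of $[0,1]$-valued functions to an indicator implies convergence in $L^1$, which proves the last assertion.
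\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{prop}}
Fix $\varepsilon$. Consider a sequence of $\varepsilon$-generic values $m$ with $t\to\infty$, and for each a maximum $r$-graph $G$ of the form given by Theorem \ref{glm}. We pass to subsequences whenever convenient. It suffices to show that $G\cong G_{r,m}$ along some subsequence.

We follow the construction step by step. Suppose that, after relabelling, $G$ agrees with it outside the current cell $\Omega$. Then the colouring outside $\Omega$ is invariant under permutations of each class. By genericity all classes, as well as $P^*$ and $V^*$, have size $\Theta(t)$.

At a simple cell of width $j$, the colour $c$ is the rarer one, so $(1+|P^*|/|V^*|)^j\le2+o(1)$. Consequently there is a constant $c_0=c_0(r)<1$ such that
\begin{equation}\label{eq:small}
\Big(1+\frac{|P^*|}{|V^*|}\Big)^{\kappa}-1\le c_0\ \text{ at a simple cell},\qquad\frac{\kappa(|P|+1)}{|V|}\le c_0\ \text{ at a mixed cell}.
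\end{equation}
At a mixed cell the two values of $p$ sum to $1$, and the two values of $\gamma$ sum to at most $c_0$. So at most one colour gives $p<\gamma$.

Let $R$ be the family of members of $\Omega$ that have colour $c$ in $G$. Let $C$ be the class containing $P^*$. For $S\subseteq C$, let $R_S$ be the family of members of $\Omega$ that meet $S$.

\begin{lem}\label{approx}
There is a set $S_0\subseteq C$ with $|R\triangle R_{S_0}|=o(|\Omega|)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{expand} with $\bar h$ constant on $\Omega$, $B=|\Omega|$ and $\Delta=B/t$. It shows that $R$ maximizes $\sum_{v\ \mathrm{free}}d_R(v)^2$ among subfamilies of $\Omega$ of its size, up to $o(|\Omega|^2/t)$. If $\Omega$ is simple, use Lemma \ref{key}.

If $\Omega$ is mixed, regard the indicator of $R$ as a function on $P\times V^\kappa$ with mean $\beta$. Tuples with repeated entries are negligible. Let $\sigma_P^2$ and $\sigma_V^2$ be the variances of its conditional expectations given one coordinate in $P$ and in $V$, respectively. By orthogonality, $\sigma_P^2+\kappa\sigma_V^2\le\beta(1-\beta)$. By \eqref{eq:small}, up to an error $o(1/t)$,
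\begin{equation}\label{eq:mixed}
\frac1{|\Omega|^2}\sum_{v\ \mathrm{free}}d_R(v)^2=\frac{\beta^2+\sigma_P^2}{|P|}+\frac{\kappa^2(\beta^2+\sigma_V^2)}{|V|}\le\frac\beta{|P|}+\frac{\kappa^2\beta^2}{|V|}.
\end{equation}
The families $R_S$ attain this bound. Asymptotic equality requires $\sigma_P^2=\beta(1-\beta)-o(1)$, which is the assertion.
\end{proof}

The next lemma turns this approximate structure into an exact one.

\begin{lem}\label{exact}
After relabelling within the classes, $R$ agrees with $R_{P^*}$ outside a single row or a single column. A column can occur only if $p<\gamma$.
\end{lem}
\begin{proof}
Let $x$ be an optimal weighting of $G$. For a free vertex $v$, let $d_0(v)$ be the degree in $R_{S_0}$ of the vertices of its class that lie outside $S_0$. Put
$$y_v=\mp\frac N{\omega D}\ln x_v+\text{a constant depending on the class of }v,$$
with the upper sign if $c$ is ``missing''. By Lemma \ref{weights}(iii), the constants can be chosen so that, uniformly in $v$,
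\begin{equation}\label{eq:y}
y_v=(d_R(v)-d_0(v))/D+o(1).
\end{equation}
By \eqref{eq:small}, $-c_0-o(1)\le y_v\le1+o(1)$, and $y_v\le c_0+o(1)$ if $v\notin C$. All but $o(t)$ free vertices are \emph{typical}, meaning that they lie in $o(D)$ members of $R\triangle R_{S_0}$. For these, $y_v=\mathbf 1_{S_0}(v)+o(1)$.

The \emph{score} $y(f)$ of $f\in\Omega$ is the sum of $y_v$ over its free vertices. No missing set is heavier than a present set, since we could swap them. So there is a $\theta$ such that $R$ contains all sets of score above $\theta$ and none of score below $\theta$. By Lemma \ref{approx}, $-o(1)\le\theta\le1+o(1)$.

We shall use an exchange inequality. Let $R'\subseteq\Omega$ have $|R'|=|R|$ and $|R\triangle R'|=O(D)$, and let $J$ be a set of $O(1)$ free vertices. Then
\begin{equation}\label{eq:exch}
\frac1D\Big(\sum_{f\in R'}y(f)-\sum_{f\in R}y(f)\Big)+\frac12\sum_{v\in J}\Big(\frac{d_{R'}(v)-d_R(v)}D\Big)^2\le o(1).
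\end{equation}
To see this, replace $R$ by $R'$. Add $\mp\omega(d_{R'}(v)-d_R(v))/N$ to $x_v$ for each $v\in J$, and restore the total weight evenly over $[n]$. By Taylor's theorem and Lemma \ref{weights}(ii), the weight polynomial increases by $\omega^2D^2/N$ times the left side of \eqref{eq:exch}, up to $o(D^2/N)$. But $G$ is maximum.

\medskip\noindent{\bf Claim 1.} All free vertices but at most one have $y_v$ within $o(1)$ of $\{0,1\}$.

Suppose that $y_v\to\eta\notin\{0,1\}$. All but $o(D)$ of the sets $f$ through $v$ have score $\eta+|(f\setminus\{v\})\cap S_0|+o(1)$. Compare these scores with $\theta$ and use \eqref{eq:y}. If $\eta>0$, then $R$ contains $(\eta+o(1))D$ sets through $v$ of score $\eta+o(1)$. If $\eta<0$, then $R$ omits $(|\eta|+o(1))D$ sets through $v$ of score $1+\eta+o(1)$. To \emph{reset} $v$ is to remove the former sets or add the latter.

Let $\ell$ be the function of period $1$ with $\ell(z)=z(1-z)/2$ on $[0,1]$. As $|R'|=|R|$, we may subtract $\frac12$ from all scores in \eqref{eq:exch}. Then resetting $v$ contributes $\ell(\eta)+o(1)$ to the left side. For $0\le z\le1$, each of the following contributes $-\ell(z)+o(1)$:
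\begin{itemize}
\item adding $(z+o(1))D$ sets of score $o(1)$ through a typical vertex of $C\setminus S_0$;
\item removing $(z+o(1))D$ sets of score $1+o(1)$ through a typical vertex of $S_0$.
\end{itemize}
If two vertices have limits $\eta,\eta'\notin\{0,1\}$, reset both, and restore the size of $R$ using at most two typical vertices. Any two free vertices lie together in only $o(D)$ members of $\Omega$. So the left side of \eqref{eq:exch} tends to $\ell(\eta)+\ell(\eta')-\ell(\eta+\eta')$. If $z,z'$ are the fractional parts of $\eta,\eta'$, this equals $zz'$ or $(1-z)(1-z')$. It is positive, a contradiction. Claim 1 is proved.

\medskip
Let $u$ be a free vertex with $y_u$ farthest from $\{0,1\}$. Let $y_u\to\eta$, and put $S=\{v\ne u\colon y_v>\frac12\}$. Then $S\subseteq C$ and $|S\triangle S_0|=o(t)$. Every $f\in\Omega$ has score $|f\cap S|+\eta\mathbf 1_{u\in f}+o(1)$.

\medskip\noindent{\bf Claim 2.} $|R|=|R_S|+(\eta+o(1))D$.

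By \eqref{eq:y}, it suffices to show that $o(D)$ members of $R\triangle R_S$ avoid $u$. Such a member either lies in $R$ and has score $o(1)$, or lies outside $R$ and has score $1+o(1)$. Suppose there are $zD$ of the first kind, with $z\in(0,1)$ fixed. Replace them by sets of score $o(1)$ through one typical vertex of $C\setminus S_0$. The left side of \eqref{eq:exch} tends to $z^2/2$, a contradiction. The second kind is handled in the same way, using a typical vertex of $S_0$. Claim 2 is proved.

\medskip
Since $\varepsilon\le p\le1-\varepsilon$, Claim 2 gives $0<|\eta|<1$. Let $\Omega'$ consist of the members of $\Omega$ through $u$ that avoid $S$ if $\eta>0$, and that meet $S$ exactly once if $\eta<0$. As in Claim 1, $R$ and $R_S$ differ in $(|\eta|+o(1))D$ members of $\Omega'$. There are three cases.
\begin{itemize}
\item $\eta>0$ and $u\in C$. Then we may take $P^*=S\cup\{u\}$, and $\Omega'$ is a row.
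\item $\eta<0$. Then $d_0(u)>0$, so $u\in V$. We may take $P^*=S$, and $\Omega'$ is a column. Here $p=|\eta|+o(1)\le\gamma+o(1)$, so $p\le\gamma-\varepsilon$ by genericity.
\item $\eta>0$ and $u\notin C$. Then $\Omega$ is mixed, and $\Omega'$ is a column for the opposite colour. As in the previous case, that colour gives $p<\gamma$. This contradicts the choice of $c$.
\end{itemize}
In the first two cases, $\Omega'$ has members both inside and outside $R$. So $\theta$ tends to their common limiting score, which is $\eta$ or $1+\eta$ and lies in $(0,1)$. All other scores are bounded away from this number. Hence $R$ and $R_{P^*}$ agree outside $\Omega'$.
\end{proof}

\begin{lem}\label{choice}
The graph $G$ makes the same choice between row and column as the construction.
\end{lem}
\begin{proof}
We may assume that $p<\gamma$, so that both choices are available. Let $\nu=|V^*|$. Obtain $\bar h$ from the provisional colouring by spreading the $b$ changes of colour evenly over $\Omega^*$. Let $Z$ be any family of $b$ sets in one row or column, and recolour $Z$ instead. Apply Lemma \ref{expand} to $\Omega^*$ with $B=\Delta=D$. Up to a term independent of $Z$, the resulting value of $L$ is
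\begin{equation}\label{eq:value}
c_P\sum_{v\in P^*}d_Z(v)^2+c_V\sum_{v\in V^*}d_Z(v)^2+O\Big(\frac{D^3}{tN^2}\Big).
\end{equation}
Here the subscripts $P$ and $V$ denote the common values on $P^*$ and $V^*$.

Let $j$ be the width of the latest simple cell. Both $P^*$ and $V^*$ lie in its class, and outside that cell $\bar h$ is invariant under permutations of this class. The $\bar h$-degree on $V^*$ exceeds that on $P^*$ by $\pm(1+o(1))\binom\nu{j-1}$. The sign is plus exactly when the colour picked at that cell was ``present''. So Lemma \ref{weights}(iii) gives
$$\bar x_P-\bar x_V=\pm(1+o(1))\frac\omega N\binom\nu{j-1}.$$
By the same invariance, $H_P-H_V=O(t^{k-1}|\bar x_P-\bar x_V|+t^{j-2})=O(t^{j-2})$. Therefore
\begin{equation}\label{eq:ratio}
\frac{c_V}{c_P}-1=\pm(2+o(1))\frac\omega N\binom\nu{j-1}.
\end{equation}

{\bf Case 1: $\kappa=1$.} The main part of \eqref{eq:value} is $c_Pb^2+c_Vb$ for a row and $c_Pb+c_Vb^2$ for a column. The difference $(c_V-c_P)(b^2-b)$ has order at least $t^3/N^2$, while the error is $O(t^2/N^2)$. So the column wins exactly when the sign in \eqref{eq:ratio} is plus.

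{\bf Case 2: $\kappa\ge2$.} The error in \eqref{eq:value} is $O(c_Pb^2/t^2)$. By Lemma \ref{key}, the best value for a row is
$$c_Pb^2+c_P\frac{b^2}\nu\Big(\frac{\kappa^2\phi_\kappa(p)}{p^2}+o(1)\Big).$$
By \eqref{eq:mixed}, applied to the column, the best value for a column is
$$c_Vb^2+c_P\frac{b^2}\nu\Big(\frac\kappa p+(\kappa-1)^2+o(1)\Big).$$
So we must compare $\nu(c_V/c_P-1)$ with $\Phi_\kappa(p)$. The complement of a clique and Taylor's theorem give
$$\phi_\kappa(p)\ge2p-1+(1-p)^{2-1/\kappa}\ge\frac p\kappa+\frac{(2\kappa-1)(\kappa-1)}{2\kappa^2}p^2.$$
Hence $\Phi_\kappa(p)\ge(\kappa-1)/2$. The row therefore wins if the sign in \eqref{eq:ratio} is minus, or if $j<k$. Otherwise $\binom\nu k=(\rho+o(1))N$, and \eqref{eq:ratio} gives $\nu(c_V/c_P-1)=\Lambda+o(1)$. As $|\Phi_\kappa(p)-\Lambda|\ge\varepsilon$, the column wins exactly when $\Phi_\kappa(p)<\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
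By Lemmas \ref{exact} and \ref{choice}, $G$ agrees with the construction outside the next cell. After $r-3$ steps we get $G\cong G_{r,m}$.

It remains to count the values that are not generic. Prescribe in advance, for each step, the colour $c$ and the choice of row or column. There are at most $4^k$ such patterns. Follow a pattern for as long as $p<\gamma$ at each of its columns.

For a fixed pattern and step, the values of $a$ leading to a given cell $\Omega$ form an interval. Apart from its endpoints, the number of missing sets in $\Omega$ runs once through $0,\dots,|\Omega|$ on this interval. The interval splits into subintervals on which $|P^*|$ is fixed, $\Lambda$ varies by $O(1/t)$, and $b$ runs once through $0,\dots,D-1$.

For $\kappa\ge2$, $\Phi_\kappa$ is analytic and nonconstant on $(0,\frac12)$ and on $(\frac12,1)$. So the measure of $\{p\colon|\Phi_\kappa(p)-\Lambda|<2\varepsilon\}$ tends to $0$ with $\varepsilon$, uniformly in $\Lambda$. The other conditions exclude a proportion $O(\varepsilon)+o(1)$, with a constant depending only on $r$. Now sum over the patterns and over the first step at which genericity fails.
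\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
The missing sets of $C_{r,m}$ form a final segment of the colexicographic order on $[n]^{(k)}$. So $C_{r,m}$ arises from the pattern that always picks ``missing'' and a row. Let $\rho_1,\dots,\rho_{r-3}$ be the proportions of missing sets in its cells of widths $k,\dots,2$. By the description of intervals above, $(\rho_1,\dots,\rho_{r-3})$ is asymptotically uniform on $[0,1]^{r-3}$ when $a$ is chosen uniformly.

Let $m$ be $\varepsilon$-generic and $t$ large. If all $\rho_i<\frac12$, the construction follows this pattern, and $C_{r,m}=G_{r,m}$ is maximum. Otherwise take the first $i$ with $\rho_i>\frac12$. If $C_{r,m}$ were maximum, Lemma \ref{approx} would show that its missing sets in the $i$th cell are close to a clique. But they are close to the complement of a clique. Both cannot hold, as the width is at least $2$ and $\rho_i\le1-\varepsilon$.

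Thus, for generic $m$, Conjecture \ref{conj} holds exactly when all $\rho_i<\frac12$. Letting $t\to\infty$ and then $\varepsilon\to0$ gives the proportion $2^{3-r}$.
\end{proof}

\end{document}
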